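\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fexample}[ftheorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathbb O}
\newcommand{\NN}{\mathfrak N}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\overline{\mathcal R}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
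\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\md}{mod}

\title{The exotic Springer correspondence with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato's exotic Springer correspondence matches the $Sp(2n,\CC)$-orbits of the exotic nilpotent cone $\NN$ with the irreducible complex representations of the Weyl group of type $C_n$. We determine the whole equivariant derived category of $\NN$, with coefficients in any Noetherian ring of finite global dimension, such as $\ZZ$ or a field of any characteristic. It is the category of perfect dg modules over an explicit graded Schur algebra with zero differential. The equivariant perverse sheaves are the polynomial representations of $GL_n\times GL_n$ of degree $n$, and the top homology groups of exotic Springer fibers are Specht modules. The same method proves formality over $\ZZ$ for the nilpotent cone of $GL(n,\CC)$.
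\end{abstract}

\section{Main results}

Let $V$ be a complex symplectic vector space of dimension $2n$ and let $G=Sp(V)$. We write $\mathfrak s\cong\wedge^2V$ for the space of self-adjoint endomorphisms of $V$, and put $\VV:=V\oplus\mathfrak s$. The exotic nilpotent cone is
$$\NN:=\{(v,x)\in\VV : x\text{ is nilpotent}\}.$$
It has dimension $2n^2$. It has a resolution $\mu:\widetilde\NN\to\NN$, whose fiber over $(v,x)$ consists of the complete isotropic flags $0=F_0\subset\cdots\subset F_n$ with $v\in F_n$ and $xF_i\subset F_{i-1}$. Let $W=W_n=\{\pm1\}^n\rtimes\Sy_n$ be the Weyl group. Let $\cP_2(n)$ be the set of pairs of partitions $\lambda=(\lambda^+,\lambda^-)$ of total size $n$.

The main theorem of Kato's paper \cite[Theorem 6.5]{K0} (see also \cite{K1}) says that
\begin{equation}\label{kato}
\OO\longmapsto H_{\mathrm{codim}\,\OO}(\mu^{-1}(X),\CC)\qquad(X\in\OO)
\end{equation}
is a bijection from the set of $G$-orbits of $\NN$ to $\mathsf{Irr}\,W$. Kato \cite{K2} made this bijection explicit, and Shoji--Sorlin \cite{SS} gave another proof. These works use coefficients of characteristic zero. Our aim is to lift \eqref{kato} to an equivalence of derived categories, and to do so without inverting any prime.

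Throughout, $\kk$ is a commutative Noetherian ring of finite global dimension. Let $D^b_G(\NN,\kk)$ be the constructible equivariant derived category and let $\Perv_G(\NN,\kk)$ be its perverse heart. Let $R$ be the path algebra over $\kk$ of the quiver
$$+\ \rightleftarrows\ -$$
with no relations and with both arrows in degree $2$. We define a graded algebra
$$E:=\bigl(\Mat_n(R)^{\otimes n}\bigr)^{\Sy_n}.$$
It is a generalized Schur algebra in the sense of \cite{EK}. We regard it as a dg algebra with zero differential, and write $\Perf(E)$ for its category of perfect dg modules.

\begin{ftheorem}[= Theorem \ref{derived}]\label{A}
There is an equivalence of triangulated categories
$$D^b_G(\NN,\kk)\cong\Perf(E).$$
\end{ftheorem}

In characteristic zero this should be regarded as known. The extension algebra of the exotic Springer sheaf is computed in \cite{K3}, and formality follows from purity as in Rider \cite{Ri}, Polishchuk--Van den Bergh \cite{PV} and Antor \cite{An}. The purity argument does not carry over to characteristic $\ell>0$: the algebra $E$ is unbounded, while the eigenvalues of Frobenius repeat modulo $\ell$.

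Our proof has three steps. We first apply the Fourier transform and restrict to the locus where the eigenvalues of $x$ are distinct. This reduces the computation of an extension algebra to rank one, and produces $E$. Next, we separate the eigenvalues only partially, according to their real parts. This places our dg algebra at the initial vertex of a cube of dg algebras. We show that a certain quotient of this cube, with the same initial vertex, is formal because all of its obstruction groups vanish for degree reasons. This is the main new point. Finally, we show that our sheaves generate the derived category. From \cite{K0} we use only the number of orbits and the connectedness of stabilizers.

The degree zero part of $E$ is a sum of tensor products of classical Schur algebras:
$$S:=E^0=\bigoplus_{b=0}^nS_\kk(n,b)\otimes S_\kk(n,n-b).$$
So the category $\md S$ of finitely generated $S$-modules consists of the polynomial representations of $GL_n\times GL_n$ over $\kk$ of total degree $n$. Let $U_+,U_-$ be the vector representations of the two factors and put $U:=U_+\oplus U_-$. Let $\Delta_\lambda$ and $\nabla_\lambda$ be the Weyl module and the dual Weyl module of highest weight $\lambda\in\cP_2(n)$. We put $\sn(\lambda):=\sum_i(i-1)(\lambda_i^++\lambda_i^-)$ and $\cS:=\mu_*\kk[2n^2]$.

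\begin{ftheorem}[= Proposition \ref{support} and Theorem \ref{abelian}]\label{B}
There is a labelling $j_\lambda:\OO_\lambda\hookrightarrow\NN$ of the orbits by $\cP_2(n)$, independent of $\kk$, with $\mathrm{codim}\,\OO_\lambda=4\sn(\lambda)+2|\lambda^-|$, and an equivalence
$$\Psi:\md S\xrightarrow{\ \sim\ }\Perv_G(\NN,\kk)$$
which sends $\Delta_\lambda$, $\nabla_\lambda$, $U^{\otimes n}$ to ${}^pj_{\lambda!}\kk[\dim\OO_\lambda]$, ${}^pj_{\lambda*}\kk[\dim\OO_\lambda]$, $\cS$, respectively. For all $M,M'\in\md S$ and $i\in\ZZ$ we have
\begin{equation}\label{extformula}
\Hom(\Psi M,\Psi M'[i])\cong\bigoplus_{j\ge0}\Ext_S^{i-2j}(M,M'\otimes_SE^{2j}).
\end{equation}
\end{ftheorem}

The model for this result is Mautner's description \cite{Mau} of perverse sheaves on the nilpotent cone of $GL_n$, which he deduced from the geometric Satake equivalence. The link between the Fourier transform and Ringel duality, which guides our proof, is due to Achar--Mautner \cite{AM}.

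The group $W$ acts on $U^{\otimes n}$: the subgroup $\Sy_n$ permutes the factors, and the $i$-th sign change acts on the $i$-th factor by $\pm1$ on $U_\pm$. Through $\Psi$, it acts on $\cS$ and on the homology of the fibers of $\mu$. For a partition $\kappa$ of $b$, let $\mathrm{Sp}^\kappa_\pm$ be the Specht module of $\Sy_b$ over $\kk$, extended to $W_b$ by letting each sign change act by $\pm1$.

\begin{ftheorem}[= Corollary \ref{specht}]\label{C}
Let $\lambda\in\cP_2(n)$, $b=|\lambda^+|$ and $X\in\OO_\lambda$.
\begin{enumerate}
\item There is an isomorphism of $\kk W$-modules
$$H_{\mathrm{codim}\,\OO_\lambda}(\mu^{-1}(X),\kk)\cong\Ind_{W_b\times W_{n-b}}^W\bigl(\mathrm{Sp}^{\lambda^+}_+\boxtimes\mathrm{Sp}^{\lambda^-}_-\bigr).$$
\item Let $\kk$ be a field. The multiplicity of $\IC(\OO_\kappa,\kk)$ in ${}^pj_{\lambda!}\kk[\dim\OO_\lambda]$ is the product $[\Delta(\lambda^+):L(\kappa^+)]\,[\Delta(\lambda^-):L(\kappa^-)]$ of decomposition numbers of $GL_n$.
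\item Let $\kk$ be a field of characteristic $\ell>0$. Then $\Hom(\cS,\IC(\OO_\lambda,\kk))\neq0$ if and only if $\lambda^+$ and $\lambda^-$ are $\ell$-restricted. These spaces list, without repetition, the simple modules of $\End(\cS)\cong(\kk\times\kk)^{\otimes n}\rtimes\Sy_n$. This algebra is $\kk W$ if $\ell\neq2$.
\end{enumerate}
\end{ftheorem}

For $\kk=\CC$, part 1 gives back the bijectivity of \eqref{kato}. Parts 2 and 3 are exotic counterparts of the modular Springer theory of Juteau \cite{Ju} and Achar--Henderson--Juteau--Riche \cite{AHJR}.

\begin{fexample}[$n=2$]
The five orbits and their Weyl modules are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
orbit & dim & $\lambda$ & $\Delta_\lambda$\\ \hline
$v=0,\ x=0$ & 0 & $(\emptyset,1^2)$ & $\wedge^2U_-$\\
$v=0,\ x\ne0$ & 4 & $(\emptyset,2)$ & $\Gamma^2U_-$\\
$v\ne0,\ x=0$ & 4 & $(1^2,\emptyset)$ & $\wedge^2U_+$\\
$v\ne0,\ x\ne0,\ xv=0$ & 6 & $(1,1)$ & $U_+\otimes U_-$\\
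$xv\ne0$ & 8 & $(2,\emptyset)$ & $\Gamma^2U_+$\\ \hline
\end{tabular}
\end{center}
Here $\Gamma^2$ denotes symmetric tensors. The closure of the second orbit is a quadric cone in $\CC^5$. The $2$-torsion in the cohomology of its link corresponds to the composition factor $\wedge^2U_-$ of $\Gamma^2U_-$ in characteristic two.
\end{fexample}

The formality argument also applies to the ordinary nilpotent cone $\mathcal N\subset\mathfrak{gl}(n,\CC)$. It extends the type $A$ case of \cite{Ri} to all coefficients.

\begin{ftheorem}[= Theorem \ref{typeA}]\label{D}
Let $y$ be a variable of degree $2$. Then
$$D^b_{GL(n,\CC)}(\mathcal N,\kk)\cong\Perf\Bigl(\bigl(\Mat_n(\kk[y])^{\otimes n}\bigr)^{\Sy_n}\Bigr).$$
\end{ftheorem}

Partial flags over $\NN$ have been studied by Rosso--Saunders \cite{RS}, and in $K$-theory by Luo--Xu--Yang \cite{LXY}. Convolution algebras of the kind appearing in Theorem \ref{D} are studied by Maksimau--Minets \cite{MM}. The reduction to $SL_2^n$ over the regular semisimple locus is used in \cite{SS}.

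\section{Preparatory materials}

We fix an integer $N\ge n$, which is kept constant when we pass to smaller ranks. From \S\ref{sder} on we take $N=n$. Modules are right modules unless stated otherwise, $\otimes$ means $\otimes_\kk$, and sheaf functors are derived. We write $\langle M\rangle$ for the thick subcategory generated by an object $M$, and $\End^*(M):=\bigoplus_i\Hom(M,M[i])$.

\begin{definition}
An object $M$ of an idempotent complete $\kk$-linear triangulated category is \emph{formal} if there is a $\kk$-linear triangulated equivalence $\langle M\rangle\cong\Perf(\End^*(M))$ which sends $M$ to the free module and induces the identity of $\End^*(M)$.
\end{definition}

A direct summand of a formal object is formal. We view an equivariant derived category as a full subcategory of the derived category of sheaves on the Borel construction \cite{BL}. If $\mathcal I$ is a bounded below injective resolution of $M$ there, then $\langle M\rangle\cong\Perf(A)$, where $A$ is the endomorphism dg algebra of $\mathcal I$ \cite{Ke}.

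Let $\cB$ be the variety of flags $0=F_0\subset F_1\subset\cdots\subset F_N$ in $V$ with $F_N$ Lagrangian, where equalities are allowed. Its components are indexed by $\alpha=(\dim F_i/F_{i-1})_i$. We define
\begin{align*}
\mathcal X&:=\{(v,x,F)\in\VV\times\cB: v\in F_N,\ xF_i\subset F_{i-1}\ \text{for all }i\},\\
\mathcal Y&:=\{(v,x,F)\in\VV\times\cB: v\in F_N,\ xF_i\subset F_i\ \text{for all }i\}.
\end{align*}
Let $\mu_\alpha:\mathcal X_\alpha\to\NN$ and $\pi:\mathcal Y\to\VV$ be the projections, and put
$$\cT:=\bigoplus_\alpha\mu_{\alpha*}\kk[\dim\mathcal X_\alpha],\qquad\cK:=\pi_*\kk,\qquad Z:=\mathcal Y\times_\VV\mathcal Y.$$
For a $G$-orbit $w\subset\cB\times\cB$, let $Z_w\subset Z$ be its preimage. It is a vector bundle over $w$. Let $\delta_0$ be the skyscraper sheaf at $0\in\VV$.

\begin{lemma}\label{fourier}
\begin{enumerate}
\item The components of $\mathcal Y$ and the varieties $Z_w$ all have dimension $d:=\dim G$.
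\item Each $\mathcal X_\alpha$ has even dimension and each $\mu_\alpha$ is semismall. Hence $\cT$ is perverse.
\item There is a fully faithful functor $D^b_G(\NN,\kk)\to D^b_G(\VV,\kk)$, compatible with extension of scalars, which sends $\cT$ to $\cK$ and $\delta_0$ to $\kk_\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subset G$ be a maximal torus. The weights of $\VV$, with multiplicities, are obtained from those of $\mathrm{Lie}\,G$ by halving the long roots. A $T$-fixed flag is defined by a cocharacter of $T$ which has no zero weight on $V$. The fibers of $\mathcal X$ and $\mathcal Y$ over this flag are the positive and the non-negative parts of $\VV$.

Now let $w$ contain a pair of $T$-fixed flags, with stabilizers $P,P'$ and nilradicals $\mathfrak n,\mathfrak n'$. Then $Z_w$ has dimension $\dim G/(P\cap P')+\dim(P\cap P')=d$, and the same count applies to $\mathcal Y$. The part of $\mathcal X\times_\NN\mathcal X$ over $w$ has dimension
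$$\dim G/(P\cap P')+\dim(\mathfrak n\cap\mathfrak n')=\dim\mathfrak n+\dim\mathfrak n',$$
while $\dim\mathcal X_\alpha=2\dim\mathfrak n$. This proves 1 and 2.

The symplectic form and the trace form identify $\VV$ with its dual. Under this identification $\mathcal X$ and $\mathcal Y$ are mutually annihilating subbundles of $\VV\times\cB$. The finitely many orbits of $\NN$ are stable under dilation, so the equivariant Fourier--Sato transform is defined and fully faithful on $D^b_G(\NN,\kk)$. It commutes with direct image along $\cB$, and exchanges the perverse constant sheaves of annihilating subbundles (\cite[\S3.7]{KS}; cf.\ \cite{AM}). Its shift by $-d$ is the functor in 3.
\end{proof}

We indicate the rank by a subscript when necessary. The eigenvalues of $x\in\mathfrak s$ have even multiplicities. We halve these multiplicities and denote the real parts of the resulting $n$ numbers by $t_1\le\cdots\le t_n$. For $I\subset[0,n-1]$, we put
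$$\Omega_I:=\{(v,x)\in\VV: t_i<t_{i+1}\text{ for all }i\in I\setminus\{0\}\},\qquad\Omega:=\Omega_{[0,n-1]}.$$
These are $G$-stable open sets in the classical topology. The index $0$ will play a role in \S\ref{salg}.

\begin{lemma}\label{factor}
Let $(n_1,\dots,n_r)$ be the composition of $n$ whose proper partial sums form $I\setminus\{0\}$. Put $G_I:=\prod_jG_{n_j}$. There is an isomorphism
$$\End^*_G(\cK|_{\Omega_I})\cong\End^*_{G_I}(\cK_{n_1}\boxtimes\cdots\boxtimes\cK_{n_r}),$$
compatible with further separation of the eigenvalues. The same holds for equivariant hypercohomology.
\end{lemma}

\begin{proof}
Let $\VV^<\subset\prod_j\VV_{n_j}$ be the open set where, for each $j$, every eigenvalue of $x_j$ has smaller real part than every eigenvalue of $x_{j+1}$. The generalized eigenspaces of a self-adjoint operator are mutually orthogonal, so $\Omega_I\cong G\times^{G_I}\VV^<$. An $x$-stable flag is the direct sum of its intersections with these eigenspaces. Hence $\mathcal Y$ and $\prod_j\mathcal Y_{n_j}$ agree over $\VV^<$, and $\cK$ restricts there to $\boxtimes_j\cK_{n_j}$.

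Write $\VV_m=\VV_m^\circ\times\CC$, where $x$ is traceless on $\VV_m^\circ$. Then $\cK_m$ is pulled back from $\VV_m^\circ$. If $c_j$ is the scalar part of $x_j$, then $\VV^<$ is defined by inequalities $\mathrm{Re}(c_{j+1}-c_j)>g_j$, where the $g_j$ are continuous invariant functions on $\prod_j\VV^\circ_{n_j}$. So both $\VV^<$ and $\prod_j\VV_{n_j}$ are equivariantly trivial $\mathbb R^{2r}$-bundles over $\prod_j\VV^\circ_{n_j}$. Restriction from $\prod_j\VV_{n_j}$ to $\VV^<$ is therefore bijective on the groups in question. All the maps used are restrictions, which gives the compatibility.
\end{proof}

\section{Homological estimates}\label{salg}

This section is purely algebraic. Its goal is Theorem \ref{HH}.

For a free $\kk$-module $P$ in even degrees, put $\Gamma^mP:=(P^{\otimes m})^{\Sy_m}$. This module has a basis of orbit sums, so $\Gamma^m$ commutes with base change. The sum $\Gamma P=\bigoplus_m\Gamma^mP$ is a Hopf algebra. Its product is the shuffle product, and its coproduct is given by the inclusions $\Gamma^{a+b}P\subset\Gamma^aP\otimes\Gamma^bP$. We have
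\begin{equation}\label{exp}
\Gamma(P\oplus P')\cong\Gamma P\otimes\Gamma P'.
\end{equation}

Let $e_\pm\in R$ be the vertex idempotents, and let $p\in e_+Re_-$ and $q\in e_-Re_+$ be the arrows. We put
$$\cR:=\Mat_N(R),\qquad\cJ:=\cR e_-\cR,\qquad\bR:=\cR/\cJ\cong\Mat_N(\kk),\qquad E_m:=\Gamma^m\cR\quad(m\le N).$$
Superscripts denote graded components. Let $1_b\in E_m$ be the sum of all $e_\pm\otimes\cdots\otimes e_\pm$ having exactly $b$ factors $e_+$. These are orthogonal central idempotents of $E^0_m$ with sum $1$.

Let $f_{i,\pm}\in\cR$ be $e_\pm$ times the $i$-th diagonal matrix unit. For a multiset $\gamma$ of $m$ such idempotents, let $\xi_\gamma\in E_m^0$ be the sum of the distinct tensor products of its members. Then
\begin{equation}\label{xi}
\xi_\gamma E_m\cong\bigotimes_f\Gamma^{\gamma(f)}(f\cR).
\end{equation}

\begin{lemma}\label{proj}
Let $P_1,\dots,P_s$ be direct sums of shifts of the modules $f_{i,\pm}\cR$, and let $c_1+\dots+c_s=m$. Then $\bigotimes_j\Gamma^{c_j}P_j$ is a direct sum of shifts of the modules $\xi_\gamma E_m$. The same holds with $\cR^0$, $E^0_m$ in place of $\cR$, $E_m$, and for left modules.
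\end{lemma}

\begin{proof}
By \eqref{exp}, the module is a sum of shifts of tensor products of at most $m\le N$ factors $\Gamma^c(f_{i,\pm}\cR)$ with $c>0$. The isomorphism class of $f_{i,\pm}\cR$ does not depend on $i$. So we may give the factors distinct indices $i$ and apply \eqref{xi}.
\end{proof}

The next proof uses bar complexes of divided powers, in the manner of \cite{Ak,To}.

\begin{lemma}\label{bar}
\begin{enumerate}
\item The module $1_{b'}\Tor^{E_m}_*(E_m^0,E_m^0)1_b$ vanishes in internal degrees greater than $2(b+b')$.
\item The kernel of $E_m\to\Gamma^m\bR$ has a finite resolution by finite sums of shifts of modules $\xi_\gamma E_m$ with $1_m\xi_\gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL$ be one of the ideals $\cR^{>0}$ and $\cJ$. It is a $\kk$-linear direct summand of $\cR$. By \eqref{exp}, $\Gamma\cR$ is free over $\Gamma\cL$, and $\kk\otimes_{\Gamma\cL}\Gamma\cR=\Gamma(\cR/\cL)$. The normalized bar construction thus gives a finite resolution $B_\bullet\to\Gamma^m(\cR/\cL)$, where $B_0=E_m$ and
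$$B_s=\bigoplus\Gamma^{c_1}\cL\otimes\cdots\otimes\Gamma^{c_s}\cL\otimes\Gamma^{c_0}\cR.$$
The sum runs over $c_0\ge0$ and $c_1,\dots,c_s\ge1$ with total $m$. The differentials are signed sums of permutations of tensor factors, so they are maps of $E_m$-bimodules.

Take $\cL=\cR^{>0}=(p+q)\cR$. This right module is free on one generator of degree $2$. By Lemma \ref{proj}, a summand of $B_s$ with $m-c_0=c$ is projective and generated in degree $2c$. Applying $-\otimes_{E_m}E^0_m$ leaves its part of degree $2c$, which lies in $(\cR^2)^{\otimes c}\otimes(\cR^0)^{\otimes c_0}$. Each arrow has the vertex $+$ at one end. Hence the $(1_{b'},1_b)$-component vanishes unless $c\le b+b'$. This proves 1.

Take $\cL=\cJ$. As $Re_-R=e_-R\oplus pR$, the right module $\cJ$ is a finite sum of shifts of the $f_{i,-}\cR$. For $s\ge1$, every $\gamma$ arising from $B_s$ in Lemma \ref{proj} therefore contains some $f_{i,-}$. This proves 2.
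\end{proof}

For a graded $\kk$-free algebra $D$ and a graded bimodule $M$, let $C^{s,t}(D,M)$ be the module of Hochschild cochains $D^{\otimes s}\to M$ which raise degrees by $t$. Let $HH^{s,t}(D,M)$ be the cohomology.

\begin{proposition}\label{vanish}
Let $D=E_m\otimes D'$, where $D'$ is a $\kk$-free algebra in degree zero. Let $M$ be a graded $D$-bimodule such that $1_{b'}M1_b$ lies in degrees $\ge2(b+b')$ for all $b,b'$. Then $HH^{*,t}(D,M)=0$ for $t<0$.
\end{proposition}

\begin{proof}
The complex $C^{*,t}(D,M)$ is the inverse limit of the surjective system $C^{*,t}(D,M/M^{>r})$. So we may assume that $M$ lies in a single degree $r$. Then
$$C^{*,t}(D,M)=\Hom^t_{D^0\text{-}D^0}(B,M),\qquad B_s:=D^0\otimes D^{\otimes s}\otimes D^0.$$
Here $B$ is a complex of projective $D^0$-bimodules, with homology $\Tor_*^{E_m}(E_m^0,E_m^0)\otimes D'$. It splits according to internal degree and to the central idempotents $(1_{b'},1_b)$. A summand contributes only if its internal degree is $r-t$ and $2(b+b')\le r<r-t$. By Lemma \ref{bar}, such a summand is acyclic, hence contractible.
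\end{proof}

By a \emph{cube} of (dg) algebras we mean a functor $I\mapsto A_I$ on the subsets of $[0,n-1]$, ordered by inclusion. Following Gerstenhaber--Schack \cite{GS}, we encode a cube in a single (dg) algebra
$$\widehat A:=\bigoplus_{I\subset J}A_J\,e_{JI},\qquad(a\,e_{KJ})(a'e_{JI}):=(a\cdot a'|_K)\,e_{KI}.$$
All other products are zero, and $a'|_K$ is the image of $a'$ in $A_K$.

Let $\Sy_I\subset\Sy_n$ be generated by the transpositions $(i,i+1)$ with $i\notin I$. Put $a(I):=\min(I\cup\{n\})$. We define two cubes of graded algebras by
$$H_I:=(\cR^{\otimes n})^{\Sy_I},\qquad D_I:=\bigl(\cR^{\otimes a(I)}\otimes\bR^{\otimes(n-a(I))}\bigr)^{\Sy_I}.$$
The structure maps come from inclusions of invariants and from $\cR\to\bR$. There is a surjection of cubes $H\to D$, and $H_\emptyset=D_\emptyset=E_n$.

\begin{theorem}\label{HH}
We have $HH^{s,t}(\widehat D,\widehat D)=0$ for all $s$ and all $t<0$.
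\end{theorem}

\begin{proof}
\emph{Step 1: reduction to one vertex.} For $I\subset J$, consider the ideal
$$P_{I,J}:=\bigoplus_{I'\subset I,\ J\subset J'}D_{J'}\,e_{J'I'}\ \cong\ \widehat De_{JJ}\otimes_{D_I}e_{II}\widehat D.$$
The pairs $I\subset J$ index the faces of the $n$-cube, the dimension being $|J\setminus I|$. For $i\in J\setminus I$, the ideal $P_{I,J}$ is contained in $P_{I\cup i,J}$ and in $P_{I,J\setminus i}$. With the cellular signs, these inclusions make $\bigoplus P_{I,J}$ a complex of bimodules. Its $e_{J'I'}$-component is $D_{J'}$ tensored with the chain complex of the closed face $(I',J')$. Hence it is a resolution of $\widehat D$.

The left $D_I$-module $e_{II}\widehat D$ is free. So the bar resolution of $D_I$ induces a projective bimodule resolution of $P_{I,J}$, and
$$\mathrm{RHom}_{\widehat D\text{-}\widehat D}(P_{I,J},\widehat D)\cong C^*(D_I,D_J).$$
Filter $\bigoplus P_{I,J}$ by $|I|$. It then suffices to show, for each $I$ and $t<0$, that the total complex of $C^{*,t}(D_I,\mathsf C_I)$ is acyclic, where
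$$\mathsf C_I:=\Bigl[\,D_I\to\bigoplus_{|J\setminus I|=1}D_J\to\bigoplus_{|J\setminus I|=2}D_J\to\cdots\Bigr].$$
Here $J\supset I$, and the differential is the alternating sum of the structure maps.

\emph{Step 2: the complex $\mathsf C_I$.} Put $a=a(I)$. Then $D_I=E_a\otimes D'$ with $D'$ in degree zero. Separating the elements of $J\setminus I$ below $a$ from those above $a$ gives $\mathsf C_I=\mathsf C'\otimes\mathsf C''$. The factor $\mathsf C''$ is a bounded complex of $\kk$-free $D'$-bimodules in internal degree zero. The $s$-th term of $\mathsf C'$ is
$$\bigoplus\Gamma^{c_0}\cR\otimes\Gamma^{c_1}\bR\otimes\cdots\otimes\Gamma^{c_s}\bR,$$
summed over $c_0\ge0$ and $c_1,\dots,c_s\ge1$ with total $a$. Thus $\mathsf C'$ is a homogeneous part of the normalized cobar complex of the $\Gamma\bR$-comodule $\Gamma\cR$. By \eqref{exp}, this is the cofree comodule $\Gamma\cJ\otimes\Gamma\bR$. Hence the inclusion $\Gamma^a\cJ\to\mathsf C'$ is a quasi-isomorphism of complexes of $E_a$-bimodules. So we may replace $\mathsf C_I$ by $\Gamma^a\cJ\otimes\mathsf C''$.

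A path which meets the vertex $-$ has length at least the number of its ends at $+$. Therefore $1_{b'}(\Gamma^a\cJ)1_b$ lies in degrees $\ge2(b+b')$. Proposition \ref{vanish} now applies to each term of $\Gamma^a\cJ\otimes\mathsf C''$.
\end{proof}

\section{Realization of Schur algebras}

We now identify the cube $H$ with a cube of extension algebras. We start with rank one, where $H^*_{G_1}(\mathrm{pt})=\kk[z]$ and $z$ is the Euler class of $\CC^2$, of degree $4$.

\begin{lemma}\label{rankone}
We have $\End^*(\cK_1)\cong\cR$. The left module $\mathsf P:=H^*_{G_1}(\VV_1,\cK_1)$ satisfies $e_-\mathsf P\cong\kk^N\otimes\kk[z]$ and $e_+\mathsf P\cong\kk^N\otimes\kk[z][-2]$.
\end{lemma}

\begin{proof}
Here $\VV_1=\CC^2\times\CC$, and $\mathcal Y_1$ consists of $N$ copies of the blow-up along $0\times\CC$. For one copy, the Gysin map splits $\kk\to\pi_*\kk$. Hence
$$\cK_1=(\cK_+\oplus\cK_-)^{\oplus N},\qquad\cK_+:=\kk_{0\times\CC}[-2],\quad\cK_-:=\kk_{\VV_1}.$$
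The four graded Hom spaces between $\cK_+$ and $\cK_-$ are free of rank one over $\kk[z]$. They are generated by the two identities, the restriction $p:\cK_-\to\cK_+[2]$, and the Thom class $q:\cK_+\to\cK_-[2]$. Both $pq$ and $qp$ are multiplication by $z$. The assertions follow.
\end{proof}

By Lemma \ref{factor} and the K\"unneth formula, $\End^*(\cK|_\Omega)=\cR^{\otimes n}$ and $H^*_G(\Omega,\cK)=\mathsf P^{\otimes n}$.

\begin{proposition}\label{ext}
Restriction to $\Omega$ gives isomorphisms $\End^*(\cK)\cong E_n$ and $H^*_G(\VV,\cK)\cong\Gamma^n\mathsf P$. They are compatible with extension of scalars.
\end{proposition}

\begin{proof}
\emph{Invariance.} Let $\mathrm{Conf}\subset\CC^n$ be the set of points with distinct coordinates. On $(\CC^2)^n\times\mathrm{Conf}\subset\VV_1^n$, the complex $\cK$ agrees with $\cK_1^{\boxtimes n}$, equivariantly for $G_1^n\rtimes\Sy_n\subset G$. Restricting $\phi\in\End^*(\cK)$ to $(\CC^2)^n\times\{c\}$ gives an element $\phi_c\in\cR^{\otimes n}$. We have $\phi_{\sigma c}=\sigma\phi_c$ for $\sigma\in\Sy_n$; no signs occur, as all degrees are even. Since $\mathrm{Conf}$ is connected, $\phi_c$ does not depend on $c$. So the restriction of $\phi$ to $\Omega$ lies in $E_n$.

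\emph{Ranks.} We have $\End^i(\cK)\cong H^G_{2d-i}(Z)$, the equivariant Borel--Moore homology, compatibly with restriction to open subsets of $\VV$ (cf.\ \cite[\S8.6]{CG}). In rank one, a point of $\cB$ is a line together with a label in $[1,N]$. The orbits on pairs therefore form the set $\Sigma:=[1,N]^2\times\{=,\ne\}$.

In rank $n$, the $G$-orbits on $\cB\times\cB$ correspond to the $W$-orbits on $T$-fixed pairs, that is, to multisets $w$ of $n$ elements of $\Sigma$. The stabilizer of such a pair has Levi factor $\prod_{c\in\Sigma}GL_{w(c)}$. Thus
\begin{equation}\label{stratum}
H^G_{2d-*}(Z_w)=H^*_G(Z_w)\cong\bigotimes_{c\in\Sigma}\Gamma^{w(c)}(\kk[y]),\qquad\deg y=2.
\end{equation}
These modules are free and even. Filter $Z$ by closed unions of the $Z_w$. The long exact sequences break into short ones, so $\End^*(\cK)$ is free, is compatible with base change, and has the graded rank of $\Gamma^n(\kk[y]^{\oplus2N^2})$. Since $R$ has rank two in each even degree $\ge0$, this is the graded rank of $E_n$.

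\emph{Injectivity.} A point of $Z$ over $\Omega$ determines a sequence in $\Sigma^n$, with one entry for each eigenspace. It lies in $Z_w$ exactly when this sequence is an ordering of $w$. The locus of a given ordering is closed in $Z_w|_\Omega$: labels are locally constant, equality of two lines is a closed condition, and the number of equalities is fixed by $w$. So $Z_w|_\Omega$ is the topological disjoint union of these loci. As in Lemma \ref{factor}, each locus has the equivariant cohomology of a product of rank one strata, which is even. Hence the long exact sequences for $Z|_\Omega$ also break into short ones.

It now suffices to show that $H^*_G(Z_w)\to H^*_G(Z_w|_\Omega)$ is injective. Choose a $T$-fixed pair $(F,F')\in w$ and a $T$-fixed $x\in\mathfrak s$ with $t_1<\dots<t_n$. Then $(0,x,F,F')$ is a $T$-fixed point of $Z_w|_\Omega$. Restriction to this point is the inclusion of \eqref{stratum} into $H^*_T(\mathrm{pt})=\kk[y]^{\otimes n}$.

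\emph{Conclusion.} For $\kk=\ZZ$, the map $\End^*(\cK)\to E_n$ is, in each degree, a map of free modules of the same finite rank. It is injective modulo every prime, so it is bijective. The general case follows by base change. The same steps apply to $H^*_G(\VV,\cK)=\bigoplus_\alpha H^*_G(\mathcal Y_\alpha)$, with $[1,N]$ in place of $\Sigma$ and with no filtration needed.
\end{proof}

Applying Proposition \ref{ext} to each factor in Lemma \ref{factor}, we obtain:

\begin{corollary}\label{cube}
The cube $I\mapsto\End^*(\cK|_{\Omega_I})$ is isomorphic to $H$. \hfill$\Box$
\end{corollary}

\section{Formality}

In this section we prove:

\begin{theorem}\label{formal}
The object $\cK$ is formal.
\end{theorem}

We need two general lemmas. The first is Kadeishvili's criterion \cite{Kad}. We recall its proof because $\kk$ need not be a field.

\begin{lemma}\label{kad}
Let $A$ be a dg algebra whose cohomology $D$ is even and $\kk$-free. If $HH^{s,2-s}(D,D)=0$ for all $s\ge3$, then $A$ is a formal object of $\Perf(A)$.
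\end{lemma}

\begin{proof}
We construct an $A_\infty$-morphism $(f_s)_{s\ge1}:D\to A$ inducing the identity on cohomology. Its equations have the form $df_s=u_s$, where $u_s:D^{\otimes s}\to A$ has degree $2-s$ and is built from $f_1,\dots,f_{s-1}$. By freeness, we can choose a linear map $f_1$ selecting cocycles, and then $f_2$.

Let $s\ge3$, and suppose that the earlier equations hold. Then $u_s$ takes values in cocycles, and its class $[u_s]\in C^{s,2-s}(D,D)$ is a Hochschild cocycle. Adding a cocycle-valued map $g$ to $f_{s-1}$ preserves the earlier equations and changes $[u_s]$ by the coboundary of $\pm[g]$. So we can arrange $[u_s]=0$, and then $f_s$ exists by freeness.

Let $Q$ be the cobar construction of the bar construction of $D$, regarded as a non-unital algebra. We obtain quasi-isomorphisms of non-unital dg algebras $D\leftarrow Q\to A$. Adjoining units gives unital quasi-isomorphisms $D\times\kk\leftarrow Q^+\to A\times\kk$. The resulting equivalence of perfect categories restricts to the required one.
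\end{proof}

The second lemma is an elementary case of localization away from an idempotent.

\begin{lemma}\label{quot}
Let $A$ be a dg algebra with even cohomology $H$. Let $H\to D$ be a surjection of graded algebras which kills an idempotent $\varepsilon\in H^0$. Suppose that there is an exact sequence of $H$-modules
$$0\to Q_r\to\cdots\to Q_1\to H\to D\to0,$$
where each $Q_i$ is a finite sum of shifts of summands of $\varepsilon H$. Then there is a map $A\to M$ in $\Perf(A)$ which induces $H\to D$ on cohomology, and the action on $H^*(M)=D$ identifies $\End^*(M)$ with $D$.
\end{lemma}

\begin{proof}
Each $Q_i$ is the cohomology of an object $\widetilde Q_i\in\langle\varepsilon A\rangle$ such that $\Hom(\widetilde Q_i,-)=\Hom_H(Q_i,H^*(-))$. Put $Q_0:=H$ and $L_i:=\ker(Q_i\to Q_{i-1})$. We construct maps $A\to M_i$, with cones in $\langle\varepsilon A\rangle$, which induce exact sequences
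$$0\to D\to H^*(M_i)\to L_i[i]\to0.$$
Let $M_1$ be the cone of $\widetilde Q_1\to A$. Suppose that $M_i$ is given. Since $D\varepsilon=0$, there is no non-zero map from a shift of any $Q_j$, $j\ge1$, to $D$. Hence $Q_{i+1}[i]\to L_i[i]$ lifts uniquely to $H^*(M_i)$, and the lift kills the image of $Q_{i+2}[i]$. So its kernel is $L_{i+1}[i]$ and its cokernel is $D$. Let $M_{i+1}$ be the cone of the corresponding map $\widetilde Q_{i+1}[i]\to M_i$.

The object $M:=M_r$ has cohomology $D$, so $\Hom^*(\varepsilon A,M)=0$. Therefore $\End^*(M)\to\Hom^*(A,M)=D$ is bijective. An endomorphism acts on the cyclic module $H^*(M)$ as left multiplication by its image in $D$, so this bijection is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
Choose an injective resolution of $\cK$ on the Borel construction. Its restriction to an open set is again an injective resolution. Let $A_I$ be the endomorphism dg algebra of its restriction over $\Omega_I$. This is a cube of dg algebras with $\langle\cK\rangle\cong\Perf(A_\emptyset)$. By Corollary \ref{cube}, $H^*(\widehat A)=\widehat H$.

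We check the hypothesis of Lemma \ref{quot} for $\widehat H\to\widehat D$. Put
$$\varepsilon_I:=1-1^{\otimes a(I)}\otimes e_+^{\otimes(n-a(I))}\in H_I,\qquad\varepsilon:=\sum_I\varepsilon_I\,e_{II}.$$
The image of $\varepsilon$ in $\widehat D$ is zero. The map $H_I\to D_I$ is the tensor product of the identity of $E_{a(I)}$ and of maps $E_m\to\Gamma^m\bR$. Tensoring the resolutions of Lemma \ref{bar}, we get a finite resolution of $D_I$ which starts with $H_I$ and whose other terms are finite sums of shifts of summands of $\varepsilon_IH_I$. Apply the exact functor $-\otimes_{H_I}e_{II}\widehat H$. It sends $D_I$ to $e_{II}\widehat D$, and $\varepsilon_IH_I$ to a summand of $\varepsilon\widehat H$. The sum over $I$ is a resolution of the required kind.

We obtain $u:\widehat A\to M$ with $\End^*(M)=\widehat D$. By Theorem \ref{HH} and Lemma \ref{kad}, applied to the derived endomorphism algebra of $M$, the object $M$ is formal. So is its summand $eM$, where $e:=e_{\emptyset\emptyset}$.

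The map $u$ intertwines the left actions of $\widehat H$ and $\widehat D$, because a map out of $\widehat A$ is determined by the image of $1$. Since
$$e\widehat H=H_\emptyset=D_\emptyset=e\widehat D,$$
it restricts to an isomorphism $e\widehat A\cong eM$. Hence $e\widehat A$ is formal. Its endomorphism dg algebra is $e\widehat Ae=A_\emptyset$. Thus $\langle e\widehat A\rangle\cong\langle\cK\rangle$ with matching generators, and $\cK$ is formal.
\end{proof}

\section{A derived exotic Springer correspondence}\label{sder}

From now on $N=n$, so that $E_n=E$. By Lemma \ref{fourier} and Proposition \ref{ext}, we have $\End^*(\cT)=E$. It remains to see that $\cT$ generates. We use the following input.

\begin{theorem}[Kato {\cite[Corollaries 6.2 and 6.6]{K0}}]\label{orbits}
The number of $G$-orbits of $\NN$ is $|\cP_2(n)|$, and all stabilizers are connected. \hfill$\Box$
\end{theorem}

In particular, every equivariant local system on an orbit is constant. We identify the multisets $\gamma$ of \S\ref{salg} with weights of $GL_n\times GL_n$. For $\lambda\in\cP_2(n)$, let $\lambda^t$ be obtained by transposing both partitions, and put $\cT^\lambda:=\xi_{\lambda^t}\cT$. We write $\kappa\le\lambda$ if, for both signs, $|\kappa^\pm|=|\lambda^\pm|$ and $\lambda^\pm$ dominates $\kappa^\pm$.

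\begin{proposition}\label{support}
There is a bijection $\lambda\mapsto\OO_\lambda$ from $\cP_2(n)$ to the set of orbits, independent of $\kk$, with the following properties.
\begin{enumerate}
\item $\dim\OO_\lambda=2n^2-4\sn(\lambda)-2|\lambda^-|$. In particular, $\kappa<\lambda$ implies $\dim\OO_\kappa<\dim\OO_\lambda$.
\item The support of $\cT^\lambda$ consists of $\OO_\lambda$ and orbits of smaller dimension, and $\cT^\lambda|_{\OO_\lambda}\cong\kk[\dim\OO_\lambda]$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\kk=\QQ$. By semismallness and the decomposition theorem \cite{BBD},
$$\cT\cong\bigoplus_\OO\Hom(\IC(\OO),\cT)\otimes\IC(\OO).$$
The non-zero multiplicity spaces are the distinct simple left modules of $\End(\cT)=S$. There are $|\cP_2(n)|$ of these, so every orbit occurs by Theorem \ref{orbits}. We define $\OO_\lambda$ to be the orbit whose multiplicity space has highest weight $\lambda^t$.

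We compute the Hilbert series $h_\lambda(t)$ of $\Hom^*(\delta_0,\IC(\OO_\lambda))$ in two ways. By Proposition \ref{ext}, $\Hom^*(\delta_0,\cT)\cong\Gamma^n\mathsf P$. Lemma \ref{rankone} and the Cauchy formula give
$$h_\lambda(t)=t^{2|\lambda^+|}\prod_\pm s_{(\lambda^\pm)^t}(1,t^4,t^8,\dots).$$
By the hook formula \cite[I.1 Ex.~2 and I.3 Ex.~2]{Mac}, this rational function has degree $2|\lambda^+|-4\sn(\lambda)-4n$.

On the other hand, the costalk of $\cT$ at $0$ is the homology of $\cB$ up to even shifts, so it is even. Hence $h_\lambda(t)=g_\lambda(t)/\prod_{i=1}^n(1-t^{4i})$, where $g_\lambda$ is the Poincar\'e polynomial of the costalk of $\IC(\OO_\lambda)$ at $0$. This costalk is dual to the stalk, whose lowest degree is $-\dim\OO_\lambda$. So $h_\lambda$ has degree $\dim\OO_\lambda-2n(n+1)$. Comparing the two degrees proves 1.

The multiplicity of $\IC(\OO_\kappa)$ in $\cT^\lambda$ is the dimension of the $\lambda^t$-weight space of the simple module of highest weight $\kappa^t$. It is zero unless $\kappa\le\lambda$, and it is one for $\kappa=\lambda$.

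Now let $\kk=\ZZ$, and let $\OO$ be an orbit which is open in the support of $\cT^\lambda$. By perversity, $\cT^\lambda|_\OO=Q[\dim\OO]$ for a non-zero abelian group $Q$. For $X\in\OO$, this group is a summand of
$$\bigoplus_\alpha H^{\dim\mathcal X_\alpha-\dim\OO}(\mu_\alpha^{-1}(X),\ZZ).$$
By semismallness, each degree here is at least twice the dimension of the fiber. So these groups are free, and so is $Q$. Its rank is the multiplicity of $\IC(\OO,\QQ)$ in $\cT^\lambda\otimes\QQ$. Hence $\OO=\OO_\kappa$ with $\kappa\le\lambda$. The orbit $\OO_\lambda$ lies in the support. By 1, all other orbits there have smaller dimension, and for $\OO=\OO_\lambda$ we get $Q\cong\ZZ$. This proves 2 over $\ZZ$. The general case follows by extension of scalars.
\end{proof}

We enumerate $\cP_2(n)=\{\lambda_1,\lambda_2,\dots\}$ so that $\dim\OO_{\lambda_r}$ is non-decreasing. Then $\NN_r:=\bigcup_{i\le r}\OO_{\lambda_i}$ is closed.

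\begin{theorem}\label{derived}
There is a $\kk$-linear triangulated equivalence $\Theta:\Perf(E)\to D^b_G(\NN,\kk)$ which sends $E$ to $\cT$, compatibly with the left actions of $E$.
\end{theorem}

\begin{proof}
By Lemma \ref{fourier} and Theorem \ref{formal}, $\cT$ is formal. So it suffices to show that $\langle\cT\rangle=D^b_G(\NN,\kk)$. Every finitely generated $\kk$-module has a finite projective resolution. Hence the constant sheaf generates $D^b_G(\OO,\kk)$ for each orbit $\OO$. By Proposition \ref{support}, $\cT^{\lambda_r}$ differs from $j_{\lambda_r!}\kk[\dim\OO_{\lambda_r}]$ by an object supported on $\NN_{r-1}$. Induction on $r$ shows that $\langle\cT\rangle$ contains $D^b_G(\NN_r,\kk)$.
\end{proof}

\section{Perverse sheaves and Specht modules}

For a free $\kk$-module $P$, we realize $\wedge^nP$ as the image of the antisymmetrizer on $P^{\otimes n}$. Then $\Lambda:=\wedge^n(\cR^0)$ is an $S$-bimodule, and
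$$\xi_\gamma\Lambda\cong\bigotimes_f\wedge^{\gamma(f)}(f\cR^0),\qquad f_{i,\pm}\cR^0\cong U_\pm.$$
We write $M_\lambda:=M\xi_\lambda$ for weight spaces. The following facts are known for the algebras $S_\kk(n,b)$ with $b\le n$ (\cite{ABW,Do}; for arbitrary $\kk$ see \cite[Theorem 1.1]{Kr1} and \cite{Kr2}). They pass to tensor products, and hence to $S$.

\begin{itemize}
\item[(S1)] The algebra $S$ is split quasi-hereditary, so $\Perf(S)=D^b(\md S)$. The functor $\rho:=-\otimes^L_S\Lambda$ is an autoequivalence of this category (Ringel duality).
\item[(S2)] The modules $\Delta_\lambda$, $\nabla_\lambda$ and $\xi_{\lambda^t}\Lambda$ are $\kk$-free. Their dominant weights are $\le\lambda$, and their $\lambda$-weight spaces have rank one.
\item[(S3)] If $M$ has no dominant weight $>\lambda$, then $\Hom_S(\Delta_\lambda,M)=M_\lambda$ and $\Hom_S(M,\nabla_\lambda)=\Hom_\kk(M_\lambda,\kk)$.
\end{itemize}

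\begin{lemma}\label{commute}
Each $E^{2j}$ is projective over $S$ on both sides, and $E^{2j}\otimes_S\Lambda\cong\Lambda\otimes_SE^{2j}$ as bimodules.
\end{lemma}

\begin{proof}
As a right $\cR^0$-module, $\cR$ is a direct sum of shifts of the $f_{i,\pm}\cR^0$. By Lemma \ref{proj}, $E$ is a direct sum of shifts of modules $\xi_\gamma S$. The same decomposition of $\cR$ writes $\wedge^n\cR$ as the sum of the corresponding shifts of the $\xi_\gamma\Lambda$. Multiplication in $\cR^{\otimes n}$ gives a map of graded bimodules $E\otimes_S\Lambda\to\wedge^n\cR$. It is the sum of the isomorphisms $\xi_\gamma S\otimes_S\Lambda\to\xi_\gamma\Lambda$. Symmetrically, $E$ is left projective and $\Lambda\otimes_SE\cong\wedge^n\cR$.
\end{proof}

We define
$$\Psi:D^b(\md S)\to D^b_G(\NN,\kk),\qquad\Psi(M):=\Theta\bigl(\rho^{-1}(M)\otimes^L_SE\bigr).$$
By construction, $\Psi(\xi\Lambda)=\xi\cT$ for every idempotent $\xi\in S$.

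\begin{theorem}\label{abelian}
The functor $\Psi$ restricts to an equivalence $\md S\cong\Perv_G(\NN,\kk)$ with the properties listed in Theorem \ref{B}.
\end{theorem}

\begin{proof}
By adjunction,
$$\Hom(\Psi M,\Psi M'[i])\cong\bigoplus_j\Hom_{D(S)}\bigl(\rho^{-1}M,\ \rho^{-1}M'\otimes_SE^{2j}[i-2j]\bigr).$$
Applying $\rho$ and Lemma \ref{commute} gives \eqref{extformula}. In particular, for modules $M$ and $M'$, the functor $\Psi$ induces isomorphisms
\begin{equation}\label{low}
\Ext^i_S(M,M')\cong\Hom(\Psi M,\Psi M'[i])\qquad(i\le1).
\end{equation}

Let $\mathcal C_r\subset\md S$ be the Serre subcategory of modules whose dominant weights are among $\lambda_1,\dots,\lambda_r$. We show by induction that $\Psi$ restricts to an equivalence $\mathcal C_r\cong\Perv_G(\NN_r,\kk)$. This is clear for $r=0$. For the induction step, put $\lambda=\lambda_r$ and $\OO=\OO_\lambda$, and fix $X\in\OO$. By Proposition \ref{support}, the three modules in (S2) lie in $\mathcal C_r$, and (S3) applies to every $M\in\mathcal C_r$.

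\emph{Restriction to $\OO$.} Let $M\in\mathcal C_r$. The map $\Delta_\lambda\otimes M_\lambda\to M$ has kernel and cokernel in $\mathcal C_{r-1}$. So its image under $\Psi$ is an isomorphism outside $\NN_{r-1}$. Taking $M=\xi_{\lambda^t}\Lambda$ and using Proposition \ref{support}, we see that $\Psi\Delta_\lambda$ is supported on $\NN_r$ and restricts to $\kk[\dim\OO]$ on $\OO$.

The endofunctor $Q\mapsto\Psi(\Delta_\lambda\otimes Q)_X[-\dim\OO]$ of $\Perf(\kk)$ is $\kk$-linear, is triangulated, and fixes $\kk$. Hence it is fully faithful and preserves cohomology modules. It follows that, for every $M\in\mathcal C_r$, the complex $\Psi M$ is supported on $\NN_r$ and $\Psi M|_\OO\cong M_\lambda[\dim\OO]$.

\emph{Perversity.} By induction and \eqref{low}, there are no non-zero morphisms of negative degree, in either direction, between $\Psi M$ and objects of $\Perv_G(\NN_{r-1},\kk)$. So the $*$-restriction of $\Psi M$ to $\NN_{r-1}$ lies in ${}^pD^{\le0}$, and its $!$-restriction lies in ${}^pD^{\ge0}$. Thus $\Psi M$ is perverse.

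\emph{Essential surjectivity.} The functor $\Psi:\mathcal C_r\to\Perv_G(\NN_r,\kk)$ is exact. By \eqref{low}, it is fully faithful and its image is closed under kernels, cokernels and extensions. The image contains $\Perv_G(\NN_{r-1},\kk)$.

A perverse sheaf on $\NN_r$ which restricts to $Q[\dim\OO]$ on $\OO$ has a three-step filtration, with middle piece $\IC(\OO,Q)$ and outer pieces supported on $\NN_{r-1}$. Applying this to $\Psi(\Delta_\lambda\otimes Q)$ shows that $\IC(\OO,Q)$ lies in the image. Applying it to an arbitrary perverse sheaf completes the induction.

\emph{The distinguished objects.} By (S3), $\Hom(\Delta_\lambda,M')$ and $\Ext^1(\Delta_\lambda,M')$ vanish for $M'\in\mathcal C_{r-1}$. So the $*$-restriction of $\Psi\Delta_\lambda$ to $\NN_{r-1}$ lies in ${}^pD^{\le-2}$. This characterizes ${}^pj_{\lambda!}\kk[\dim\OO]$ \cite[\S1.4]{BBD}. The argument for $\nabla_\lambda$ is dual.

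Finally, $\cS$ is the summand of $\cT$ with $\alpha=(1^n)$. Its idempotent $\omega\in S$ is the sum of the tensor products of the $n$ diagonal matrix units in all orders, and $\omega\Lambda\cong U^{\otimes n}$. Hence $\Psi(U^{\otimes n})\cong\cS$.
\end{proof}

\begin{corollary}\label{specht}
The assertions of Theorem \ref{C} hold.
\end{corollary}

\begin{proof}
Let $i_X$ be the inclusion of $X$. By adjunction, connectedness of the stabilizer, and base change,
$$\Hom({}^pj_{\lambda!}\kk[\dim\OO_\lambda],\cS)\cong H^{\dim\OO_\lambda}(i_X^!\cS)\cong H_{\mathrm{codim}\,\OO_\lambda}(\mu^{-1}(X),\kk).$$
By Theorem \ref{abelian}, the left side is $\Hom_S(\Delta_\lambda,U^{\otimes n})$. The part of $U^{\otimes n}$ of bidegree $(b,n-b)$ is induced from the $W_b\times W_{n-b}$-module $U_+^{\otimes b}\otimes U_-^{\otimes(n-b)}$. Moreover, $\Hom(\Delta(\kappa),U_\pm^{\otimes|\kappa|})$ is the Specht module of shape $\kappa$, by \cite[\S6.3]{Gr} and contravariant duality. This proves 1.

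Over a field, $\Psi$ sends the simple head $L_\lambda$ of $\Delta_\lambda$ to $\IC(\OO_\lambda,\kk)$. This proves 2.

The module $U^{\otimes n}\cong\omega S$ is projective, with endomorphism algebra $\omega S\omega=(R^0)^{\otimes n}\rtimes\Sy_n$. So the non-zero spaces $L_\lambda\omega$ are the distinct simple modules of this algebra. By \cite[\S6.4]{Gr}, $L_\lambda\omega\ne0$ exactly when both partitions are $\ell$-restricted. If $\ell\ne2$, then $R^0$ is the group algebra of $\{1,e_+-e_-\}$. This proves 3.
\end{proof}

\section{The nilpotent cone of $GL(n)$}

In this last section $V=\CC^n$ and $G=GL(V)$. We work with the enhanced module $\VV=V\oplus\mathfrak{gl}(V)$ (cf.\ \cite{AH}), because it leads to the same quiver as before.

\begin{theorem}\label{typeA}
We have $D^b_G(\mathcal N,\kk)\cong\Perf(\Gamma^n\Mat_n(\kk[y]))$, where $\deg y=2$.
\end{theorem}

\begin{proof}
Let $\mathcal Y$ be the variety of triples $(v,x,F)$, where $0=F_0\subset\cdots\subset F_{2N}=V$ is an $x$-stable flag and $v\in F_N$. Let $\cK$ be the direct image of $\kk_{\mathcal Y}$ on $\VV$. Define $\Omega_I$ by the real parts of the $n$ eigenvalues of $x$. Lemma \ref{factor} holds with the same proof.

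In rank one, $\cK=(\cK_+\oplus\cK_-)^{\oplus N}$ with $\cK_+=\kk_{0\times\CC}$ and $\cK_-=\kk_\VV$. As in Lemma \ref{rankone}, $\End^*(\cK)=\Mat_N(R')$, where $R'$ is the algebra $R$ regraded by $\deg p=0$ and $\deg q=2$.

In rank $n$, the orbits on pairs of flags correspond to multisets $w$ of $n$ elements of $\Sigma=[1,2N]^2$. The stratum $Z_w$ contributes $H^*_G(Z_w)\cong\bigotimes_c\Gamma^{w(c)}(\kk[y])$ to $\End^*(\cK)$, with degrees raised by $2(\dim\mathcal Y_\beta-\dim Z_w)$. Here $\mathcal Y_\beta$ is the component belonging to the target. This shift can be computed over $\Omega$, where it is the sum of the rank one shifts of the members of $w$. So the graded ranks agree again. The other steps of Proposition \ref{ext} are unchanged. Hence Corollary \ref{cube} holds with $R'$ in place of $R$.

Let $\widehat D'$ be the algebra $\widehat D$ with the new grading. Let $\iota_b\in\widehat D$ be the sum over $I$ of $(1_b|_I)\,e_{II}$, where $1_b\in E_n=D_\emptyset$. An element of $\iota_{b'}\widehat D\iota_b$ of old degree $2j$ has new degree $j+b-b'$. Hochschild cohomology can be computed by cochains relative to the separable subalgebra spanned by the $\iota_b$. For such cochains the corrections $b-b'$ cancel. Therefore
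$$HH^{s,t}(\widehat D',\widehat D')\cong HH^{s,2t}(\widehat D,\widehat D)=0\qquad(t<0).$$
The resolutions in part 2 of Lemma \ref{bar} are also homogeneous for the new grading. So the proof of Theorem \ref{formal} shows that $\cK$ is formal.

The summand $e_-^{\otimes n}\cK$ is then formal, with extension algebra $\Gamma^n\Mat_n(e_-R'e_-)=\Gamma^n\Mat_n(\kk[y])$. It comes from the components with $F_N=V$. Thus it is the pull-back of the sum of the partial Grothendieck--Springer sheaves along the vector bundle $\VV\to\mathfrak{gl}(V)$, and this pull-back functor is fully faithful. Up to shift, the Fourier--Sato transform takes these sheaves to the direct images of the constant sheaves under the maps $T^*(G/P)\to\mathcal N$. Every nilpotent orbit closure in $\mathfrak{gl}(V)$ is the image of one such map which is an isomorphism over the orbit. As in Theorem \ref{derived}, these direct images generate $D^b_G(\mathcal N,\kk)$.
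\end{proof}

\end{document}
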